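\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\sd}{\sigma\!\cdot\!\partial}
\newcommand{\sbd}{\bar\sigma\!\cdot\!\partial}
\DeclareMathOperator{\sech}{sech}

\title{A Local Superspace Operator for the Dirac Gravitino Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirac mass of a pair of gravitini has so far been written in $\mathcal N=1$ superspace only in nonlocal form, and matched to five-dimensional supergravity only on fermionic curvatures. We construct a local operator. It is polynomial in a $D$-term spurion, and the action is invariant under the linearized superfield gauge transformations once two Goldstino multiplets are included. It describes a massive Dirac gravitino, while the graviton, two vectors and the radion stay massless. For any Scherk--Schwarz twist, this action coincides off shell with one Kaluza--Klein level of minimal five-dimensional supergravity on a circle. On $S^1/\mathbb Z_2$ with antiperiodic gravitini, we obtain an effective action whose form factors are analytic at zero momentum. It reproduces the gauge-invariant endpoint two-point functions of the gravitini, the graviton and the auxiliary fields, including their lower-spin parts. The known curvature operator follows from a nonlocal shift of the Goldstini, which proves that its massless pole cancels. If the Goldstini are omitted, that pole is a ghost. All results are at quadratic order in the fields.
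\end{abstract}

\section{Introduction}
\label{sec:intro}

Two Weyl gravitini with opposite charges under an unbroken $U(1)_R$ can only acquire a Dirac mass. This happens in minimal five-dimensional supergravity on $S^1/\mathbb Z_2$ when a Scherk--Schwarz twist~\cite{SS1,SS2} makes the gravitini antiperiodic. For gauginos, a Dirac mass comes from a local $\mathcal N=1$ operator containing a $D$-term spurion~\cite{FNW}. We look for the corresponding operator for spin $3/2$.

Benakli and Goudeau argued that there is no local operator of the Dirac-gaugino type, and that a projection on the transverse sector is needed~\cite{BG}. Benakli then constructed a gauge-invariant bilinear of two curvature superfields with kernel $1/q$, where $q=-\Box$~\cite{B} (see also the review~\cite{Breview}). For an interval of length $\ell=\pi R$ at half twist, he matched two superspace invariants to the $16\times16$ kernel of the fermionic curvatures at the endpoints. Their form factors are
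\begin{equation}
 f(q)=\frac{\tanh(\ell\sqrt q)}{\sqrt q},\qquad
 h(q)=\sech(\ell\sqrt q),\qquad qf^2+h^2=1 .
 \label{eq:fh}
\end{equation}
Among the questions left open in Ref.~\cite{B} are the cancellation of the $1/q$ singularity outside the transverse sector, the matching of the bosonic and auxiliary components, and a four-dimensional realization with a dynamical breaking sector.

We answer these questions at quadratic order by using a different operator. We start from the superfield action of Linch, Luty and Phillips~\cite{LLP}, and rewrite it so that the $U(1)_R$ acting on $\theta$ is manifest. We then replace the fifth derivative by $im\cR$, where $\cR$ generates this symmetry. The result is a four-dimensional Lagrangian
\begin{equation}
 \cL=\cL_0+m\,\cO_1+m^2\cO_2 ,
 \label{eq:intro-L}
\end{equation}
in which $m\cO_1$ and $m^2\cO_2$ are local, and respectively linear and quadratic in a $D$-term spurion. The obstruction of Ref.~\cite{BG} is avoided because the two Goldstini are kept and their gauge transformations contain the spurion. We reduce Eq.~\eqref{eq:intro-L} to components. The gravitini have a Dirac mass $|m|$, and the bosonic action is independent of $m$.

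The same operators describe the complete Kaluza--Klein (KK) tower of the half-twisted orbifold. The effective Lagrangian for the supergravity multiplet at one endpoint and the gravitino at the other is
\begin{equation}
 \cL_{\rm eff}=f(q)\,\cL_0+h(q)\,\cO_1+\frac{h(q)^2}{f(q)}\,\cO_2 ,
 \label{eq:intro-eff}
\end{equation}
where each function is inserted between the two fields of a bilinear. There is no inverse d'Alembertian, and the derivative expansion converges for $|q|<1/(4R^2)$. The matching holds for every gauge-invariant source of these fields, bosonic or fermionic. One additional massive multiplet accounts for the bosons at the second endpoint.

Several of the ingredients are known. Replacing a derivative by a symmetry generator is the method of Scherk and Schwarz. Boundary conditions that rotate $\theta$ were used in global supersymmetry in Refs.~\cite{Takenaga,DL}. The usual superspace description of the orbifold twist uses another generator of $SU(2)_R$ and leads to a radion $F$-term~\cite{MP,KW}. A pair of chiral compensators, and a covariant fifth derivative with the structure of our spurion operator, appear in the work of Sakamura~\cite{Sakamura}. The superspin decomposition of the untwisted action is due to Gregoire et al.~\cite{GRSST}, and the transverse gravitino sums are those of Ref.~\cite{B}.

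The plan of the paper is the following. Section~\ref{sec:4d} constructs the local operator and gives its components. Section~\ref{sec:ss} derives it from five dimensions. We resum the orbifold tower in Section~\ref{sec:kk}, and compare with the curvature operator in Section~\ref{sec:curv}. We conclude in Section~\ref{sec:concl}. The appendices contain the conventions and the fermionic component calculation.

\section{A Local Four-Dimensional Operator for Dirac Gravitini}
\label{sec:4d}

We first write an action that depends on an operator $\nabla$. One choice of $\nabla$ gives five-dimensional supergravity, and another gives the Dirac mass operator. We use the conventions of Ref.~\cite{WB}, recalled in Appendix~\ref{app:conv}, and omit the overall Planck mass. Lagrangians are identified up to total derivatives.

\subsection{Multiplets and gauge transformations}
\label{sec:gauge}

The superfields are listed in Table~\ref{tab:fields}. The pair $(H_a,\Sigma)$ is the old-minimal supergravity multiplet, with the standard linearized Lagrangian~\cite{LLP,BK}
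\begin{equation}
\begin{split}
 \cL_{\rm OM}=\int d^4\theta\,\Big[&\tfrac18H^aD^\alpha\bar D^2D_\alpha H_a
 +\tfrac1{48}\big([D^\alpha,\bar D^\da]H_{\alpha\da}\big)^2
 -(\partial\cdot H)^2\\
 &-\tfrac13\bar\Sigma\Sigma+\tfrac{2i}3(\Sigma-\bar\Sigma)\,\partial\cdot H\Big].
\end{split}
\label{eq:OM}
\end{equation}

\begin{table}[ht]
\centering\small
\caption{Superfields and their $R$-charges.}
\label{tab:fields}
\vspace{0.5em}
\begin{tabular}{@{}llll@{}}
\toprule
Superfields & Type & Charge $r$ & Fields that are not auxiliary\\
\midrule
$H_a$, $\Sigma$ & real, chiral & $0$, $0$ & graviton, gravitino $\psi_a$\\
$\Psi_\alpha$, $\Phi$ & unconstrained, chiral & $-1$, $2$ & gravitino $\rho_a$, two vectors, Goldstino $\psi_5$\\
$T$ & chiral & $0$ & complex radion, Goldstino $\rho_5$\\
\bottomrule
\end{tabular}
\end{table}

Let $\nabla$ be a linear, Grassmann-even operator. We require that it commute with $D_\alpha$, $\bar D_\da$, $\partial_a$ and complex conjugation, and that it can be integrated by parts in the action. The gauge transformations are
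\begin{equation}
\begin{gathered}
 \delta H_{\alpha\da}=\bar D_\da L_\alpha-D_\alpha\bar L_\da,\qquad
 \delta\Sigma=-\tfrac14\bar D^2D^\alpha L_\alpha,\\
 \delta\Psi_\alpha=\nabla L_\alpha-\tfrac14D_\alpha\Omega+\eta_\alpha,\qquad
 \delta T=\nabla\Omega,\qquad
 \delta\Phi=-\tfrac14\bar D^2\bar\Omega .
\end{gathered}
\label{eq:gauge}
\end{equation}
Here $L_\alpha$ is unconstrained, while $\Omega$ and $\eta_\alpha$ are chiral. The parameters $L_\alpha$ and $\eta_\alpha$ have charge $-1$, and $\Omega$ is neutral. We define
\begin{equation}
 X_{\alpha\da}=\nabla H_{\alpha\da}-\big(\bar D_\da\Psi_\alpha-D_\alpha\bar\Psi_\da\big),\qquad
 \cS=\nabla\Sigma+\tfrac14\bar D^2D^\alpha\Psi_\alpha .
 \label{eq:XS}
\end{equation}
If $\delta_\Psi$ denotes the $L$ transformation with $L_\alpha$ replaced by $\Psi_\alpha$, these definitions read
\begin{equation}
 (X,\cS)=(\nabla-\delta_\Psi)(H,\Sigma).
 \label{eq:XS-short}
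\end{equation}
The Lagrangian is
\begin{equation}
\begin{split}
 \cL[\nabla]=\cL_{\rm OM}
 &+\int d^4\theta\,\Big\{X^aX_a-\tfrac12\bar\Phi\Phi
 -\tfrac12\big[\bar T(\Sigma+2i\,\partial\cdot H)+\hc\big]\Big\}\\
 &-\tfrac12\Big[\int d^2\theta\,\Phi\,\cS+\hc\Big].
\end{split}
\label{eq:master}
\end{equation}

For $\nabla=\partial_y$, the terms without $\Phi$ are those of Ref.~\cite{LLP}. In place of the $\Phi$ terms, that reference has
\begin{equation}
 \tfrac14\int d^4\theta\,G^2,\qquad
 G=D^\alpha\Psi_\alpha+\bar D_\da\bar\Psi^\da-\partial_yP,\qquad
 \Sigma=-\tfrac14\bar D^2P,
 \label{eq:LLP}
\end{equation}
with $P$ real. This term is not invariant under $U(1)_R$, since $(D^\alpha\Psi_\alpha)^2$ has charge $-4$. Following the pattern of chiral--linear duality, we have replaced $\frac14G^2$ by $\frac12(\Phi+\bar\Phi)G-\frac14(\Phi+\bar\Phi)^2$. Because $\bar D^2G=4\cS$, the prepotential $P$ drops out and every term of Eq.~\eqref{eq:master} is $R$-symmetric.

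We now check gauge invariance. The quantities $\cL_{\rm OM}$, $X_a$ and $\cS$ are invariant under $L_\alpha$ and $\eta_\alpha$. Equation~\eqref{eq:Dalg} gives
\begin{equation}
 \delta_L(\Sigma+2i\,\partial\cdot H)
 =-\tfrac14D^\alpha\bar D^2L_\alpha+i\,\partial^{\da\alpha}D_\alpha\bar L_\da .
 \label{eq:key}
\end{equation}
This is a total $D$ derivative, so its integral against an antichiral superfield vanishes. The $T$ term is therefore invariant under $L_\alpha$.

Under $\Omega$ we have $\delta X_a=-\frac i2\partial_a(\Omega-\bar\Omega)$ and $\delta\cS=-\frac1{16}\bar D^2D^2\Omega$. It is enough to collect the terms containing $\bar\Omega$. The variation of $-\frac12\bar\Phi\Phi$ gives $\frac18\bar\Phi\bar D^2\bar\Omega$, which cancels the contribution of $\delta\bar\cS$. The variations of $X_a$, of $\Phi$ in the chiral integral, and of $\bar T$ leave
\begin{equation}
 \int d^4\theta\,\bar\Omega\Big[-i\,\partial\cdot X-\tfrac12\cS
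 +\tfrac12\nabla(\Sigma+2i\,\partial\cdot H)\Big]
 =\tfrac12\int d^4\theta\,\bar\Omega\;\delta_\Psi(\Sigma+2i\,\partial\cdot H).
\end{equation}
This vanishes by Eq.~\eqref{eq:key}. The action is thus invariant under all the transformations~\eqref{eq:gauge}.

\subsection{The mass operator and the vector spurion}
\label{sec:spurion}

On a superfield of charge $r$, the $R$ generator is
\begin{equation}
 \cR=r-\theta^\alpha\frac{\partial}{\partial\theta^\alpha}
 +\bar\theta^\da\frac{\partial}{\partial\bar\theta^\da}
 =r-\theta^\alpha D_\alpha-\bar\theta^\da\bar D_\da
 +2i\,\theta\sigma^a\bar\theta\,\partial_a .
 \label{eq:Rgen}
\end{equation}
It multiplies each component field by its charge. It commutes with $D_\alpha$ and $\bar D_\da$, with the understanding that these derivatives change $r$ by $-1$ and $+1$. The operator $i\cR$ commutes with conjugation and obeys the Leibniz rule. It can therefore be integrated by parts in any $R$-invariant superspace integral. Hence $\nabla=im\cR$ is allowed for every real $m$.

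This choice is the insertion of a vector spurion. Take the homogeneous background $V'=\frac12\theta^2\bar\theta^2D_0$. Its field strength and connection are
\begin{equation}
 \cW'_\alpha=-\tfrac14\bar D^2D_\alpha V'=\theta_\alpha D_0,\qquad
 A'^a=\tfrac14\bar\sigma^{a\,\da\alpha}[D_\alpha,\bar D_\da]V'
 =\theta\sigma^a\bar\theta\,D_0 ,
\end{equation}
and $D^\alpha\cW'_\alpha=-2D_0$. For a mediation scale $\Lambda$, we obtain
\begin{equation}
 \nabla_{V'}\equiv-\frac i\Lambda\Big[\cW'^\alpha D_\alpha+\bar\cW'^\da\bar D_\da
 -2iA'^a\partial_a+\frac r2(D^\alpha\cW'_\alpha)\Big]=im\cR,
 \qquad m=\frac{D_0}\Lambda .
 \label{eq:nablaV}
\end{equation}
Expanding $\cL[\nabla_{V'}]$ gives Eq.~\eqref{eq:intro-L}, with $\cL_0=\cL[0]$ and
\begin{align}
 m\,\cO_1&=\int d^4\theta\,(\nabla_{V'}H^{\da\alpha})
 \big(\bar D_\da\Psi_\alpha-D_\alpha\bar\Psi_\da\big)
 -\tfrac12\Big[\int d^2\theta\,\Phi\,\nabla_{V'}\Sigma+\hc\Big],
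 \label{eq:O1}\\
 m^2\cO_2&=\int d^4\theta\,(\nabla_{V'}H^a)(\nabla_{V'}H_a).
 \label{eq:O2}
\end{align}
Equation~\eqref{eq:O1} is the local Dirac mass operator. Equation~\eqref{eq:O2} completes it to a gauge-invariant expression, and vanishes in the Wess--Zumino gauge for $H_a$. An $F$-term spurion $Y=\theta^2F$ can be used instead, by substituting $\theta_\alpha=-2D_\alpha Y/D^2Y$ in Eq.~\eqref{eq:Rgen}.

The appearance of the spurion in the gauge transformations cannot be avoided. Consider any Lorentz-invariant quadratic action for two Weyl vector-spinors $\psi^A_a$ and some spinors, with a kernel analytic at zero momentum. At zero momentum, the gamma-traceless parts of the $\psi^A_a$ pair only with each other, through a mass matrix $M_{AB}$. Suppose that there is a gauge invariance $\delta\psi^A_a=n^A\partial_a\epsilon$ under which no field shifts without a derivative. At first order in momentum, the gamma-traceless part of the Ward identity is $M_{AB}n^B=0$. This is impossible for a Dirac mass matrix, which is invertible. A mass operator that preserves the massless gauge transformations, as the curvature operator does, must therefore be nonlocal.

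\subsection{Fermionic components and the Dirac mass}
\label{sec:fermions}

Let $\psi_a$ be the gravitino of $(H_a,\Sigma)$, given explicitly in Eq.~\eqref{eq:Gamma}. The other fermions of Table~\ref{tab:fields} are
\begin{equation}
 \rho_{a\alpha}=-iD_\alpha X_a|,\qquad
 \psi_{5\alpha}=-\tfrac12\bar D^2\Psi_\alpha|,\qquad
 \rho_{5\alpha}=-\tfrac12D_\alpha T| .
 \label{eq:fermions}
\end{equation}
With $\epsilon_\alpha=-\frac12\bar D^2L_\alpha|$ and $\epsilon'_\alpha=-\frac12D_\alpha\Omega|$, they transform as
\begin{equation}
 \delta\psi_a=\partial_a\epsilon,\qquad\delta\psi_5=\nabla\epsilon,\qquad
 \delta\rho_a=\partial_a\epsilon',\qquad\delta\rho_5=\nabla\epsilon' .
\end{equation}
The action contains one further pair of spinors, which is eliminated algebraically. The calculation of Appendix~\ref{app:fermions} gives, for any $\nabla$,
\begin{equation}
 \cL_F=\cL_{\rm RS}[\psi]+\cL_{\rm RS}[\rho]
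 -2\Big[\rho_a\sigma^{ab}(\nabla\psi_b-\partial_b\psi_5)
 -\rho_5\sigma^{ab}\partial_a\psi_b+\hc\Big].
 \label{eq:LF}
\end{equation}
Here $\cL_{\rm RS}[\psi]=i\bar\psi_a\bar\sigma^{abc}\partial_b\psi_c$ is the canonical Rarita--Schwinger term. No transversality condition has been imposed.

The fields $\psi_a,\psi_5$ have charge $+1$, and $\rho_a,\rho_5$ have charge $-1$. For $\nabla=im\cR$ with $m\neq0$, the combinations
\begin{equation}
 \hat\psi_a=\psi_a+\frac im\partial_a\psi_5,\qquad
 \hat\rho_a=\rho_a-\frac im\partial_a\rho_5
\end{equation}
are gauge invariant, and Eq.~\eqref{eq:LF} becomes
\begin{equation}
 \cL_F=\cL_{\rm RS}[\hat\psi]+\cL_{\rm RS}[\hat\rho]
 -2\big[im\,\hat\rho_a\sigma^{ab}\hat\psi_b+\hc\big].
 \label{eq:Dirac}
\end{equation}
The phase can be absorbed in $\hat\rho_a$. This is the massive Rarita--Schwinger Lagrangian of one Dirac gravitino, with
\begin{equation}
 m_D=|D_0|/\Lambda .
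\end{equation}
Both Goldstini have been absorbed, and no other fermion propagates.

\subsection{Bosonic and auxiliary components}
\label{sec:bosons}

The bosonic components have charge $0$ or $\pm2$. These two sectors do not mix in a quadratic $R$-symmetric action.

The components of charge $-2$ are $D^2H_a|$, $\bar\Phi|$, $D_\alpha\Psi_\beta|$, the $F$-terms $F_\Sigma$ and $F_T$, and $D^2\bar D_\da\Psi_\alpha|$. We trade the last one for $z_a=-\frac14D^2X_a|$. The first three are removed algebraically by the parameters $D^2\bar D_\da L_\alpha|$, $D^2\Omega|$ and $D_\alpha\eta_\beta|$. What remains of Eq.~\eqref{eq:master} in this sector is
\begin{equation}
 \cL_{\pm2}=2\bar z^az_a-\tfrac13|F_\Sigma|^2-\tfrac12\big(\bar F_TF_\Sigma+\hc\big).
 \label{eq:charged}
\end{equation}
This form is nondegenerate and contains neither $\partial_a$ nor $\nabla$. These fields are auxiliary and vanish on shell.

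The only neutral component of $\Phi$ is $F_\Phi$. Eliminating it gives
\begin{equation}
 -\tfrac12|F_\Phi|^2-\tfrac12\big(F_\Phi\,s_0+\hc\big)\ \longrightarrow\ \tfrac12|s_0|^2,
 \qquad s_0=\cS| .
\end{equation}
In Eq.~\eqref{eq:LLP}, the neutral fields enter $G$ only through $-\bar\theta^2s_0+\hc$, and give the same term $\frac12|s_0|^2$. The neutral sector of $\cL[\partial_y]$ is therefore that of Ref.~\cite{LLP}. Section~3.3 of that reference shows that it reduces to the linearized five-dimensional Einstein and Maxwell Lagrangians. The reduction uses a Wess--Zumino gauge and the algebraic elimination of $D_\alpha\bar D^2\Psi_\beta|$ and of the highest component of $H_a$.

The operator $im\cR$ annihilates neutral components. Their Lagrangian is then the five-dimensional one at $\partial_y=0$. It describes a massless graviton, two massless vectors and a massless complex radion. Together with Eq.~\eqref{eq:charged}, this shows that the mass operator leaves the whole bosonic theory unchanged.

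\section{Scherk--Schwarz Compactification in $\mathcal N=1$ Superspace}
\label{sec:ss}

For $\nabla=\partial_y$, Eq.~\eqref{eq:LF} is the five-dimensional Rarita--Schwinger Lagrangian in two-component notation (see, e.g., Ref.~\cite{BFZ}). By Section~\ref{sec:bosons}, the action
\begin{equation}
 S_5=\int d^4x\,dy\;\cL[\partial_y]
\end{equation}
is thus an off-shell form of linearized minimal five-dimensional supergravity. The generator $\cR$ acts on the gravitino doublet as the Pauli matrix $\tau_3$ of $SU(2)_R$.

\subsection{The twisted circle}

On a circle, every $SU(2)_R$ twist is conjugate to one generated by $\tau_3$. We can therefore impose it directly on each superfield $\mathcal F$,
\begin{equation}
 \mathcal F(y+2\pi R)=e^{2\pi i\omega\cR}\mathcal F(y),\qquad
 \mathcal F(y)=\frac{e^{i\omega y\cR/R}}{\sqrt{2\pi R}}\sum_{n\in\mathbb Z}e^{iny/R}\mathcal F_n .
 \label{eq:twist}
\end{equation}
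The Lagrangian is $R$-invariant at each $y$. The factor $e^{i\omega y\cR/R}$ then drops out, apart from the replacement $\partial_y\to\partial_y+i\omega\cR/R$. The $n=0$ term of $S_5$ is exactly the action of Section~\ref{sec:spurion}, with
\begin{equation}
 m=\frac{D_0}\Lambda=\frac\omega R .
\end{equation}
This equality holds between superfield actions, before any gauge choice or elimination of auxiliary fields.

The $n=0$ fields are those invariant under a translation in $y$ combined with an $R$ rotation. They form a consistent truncation of the nonlinear theory~\cite{SS2}, namely four-dimensional $\mathcal N=2$ supergravity with one vector multiplet and a flat potential~\cite{flat}. Equation~\eqref{eq:intro-L} is therefore the complete quadratic action of an interacting four-dimensional model with finitely many fields and spontaneously broken supersymmetry. Although $V'$ is held fixed, the fluctuations of the breaking sector are present in $\Psi_\alpha$ and $T$. In particular, $\delta\psi_5=im\epsilon$ is the shift of a gaugino in a $D$-term background.

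\subsection{Orbifold conditions at half twist}

Bosonic components have even charge and fermionic components have odd charge. At $\omega=1/2$, the holonomy in Eq.~\eqref{eq:twist} is consequently $+1$ on bosons and $-1$ on fermions. It is compatible with the reflection $y\to-y$, under which $H_a,\Sigma,T$ are even and $\Psi_\alpha,\Phi$ are odd. We normalize the action on $0\le y\le\ell$.

Each boson has the same parity at both endpoints, whereas each fermion has opposite parities. Thus $\psi_a$ and $\rho_5$ survive at $y=0$, while $\rho_a$ and $\psi_5$ survive at $y=\ell$. The gravitino modes are
\begin{equation}
 \psi_a=\sqrt{\frac2\ell}\sum_{k\ge0}\cos(m_ky)\,\psi_{a,k},\qquad
 \rho_a=-\sqrt{\frac2\ell}\sum_{k\ge0}\sin(m_ky)\,\rho_{a,k},\qquad
 m_k=\frac{k+\frac12}R .
 \label{eq:modes}
\end{equation}
This is the compactification studied in Ref.~\cite{B}.

\section{Kaluza--Klein Resummation and the Complete Endpoint Action}
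\label{sec:kk}

We couple arbitrary gauge-invariant sources to the gravitini $\psi_a(0)$ and $\rho_a(\ell)$, and to the bosonic components of $(H_a,\Sigma)$ at both endpoints. The latter are the graviton and the vector and scalar auxiliary fields. Two-point functions are defined by the stationary value of the action in the presence of the sources. We work at generic $q\ne0$ and continue analytically.

\subsection{Fermionic endpoint Green functions}
\label{sec:GF}

For $q\neq0$, the gravitini have a unique decomposition
\begin{equation}
 \psi_a=\psi^T_a+\sigma_a\bar u+\partial_av,\qquad
 \rho_a=\rho^T_a+\sigma_a\bar u'+\partial_av',
 \label{eq:decomp}
\end{equation}
with $\psi^T_a$ and $\rho^T_a$ transverse and gamma-traceless. The spinors $u,u'$ are gauge invariant, since $\sigma^{ab}\partial_a\psi_b=-\frac32\sd\,\bar u$ and similarly for $\rho_a$. Using Eq.~\eqref{eq:sigma}, the Lagrangian~\eqref{eq:LF} separates into $\cL_{3/2}+\cL_{1/2}$, with
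\begin{align}
 \cL_{3/2}={}&-i\bar\psi^{Ta}\sbd\,\psi^T_a-i\bar\rho^{Ta}\sbd\,\rho^T_a
 -\big[\rho^{Ta}\nabla\psi^T_a+\hc\big],
 \label{eq:L32}\\
 \cL_{1/2}={}&6i\,u\,\sd\,\bar u+6i\,u'\sd\,\bar u'\nonumber\\
 &+\big[12\,\bar u'\nabla\bar u-3(\rho_5-\nabla v')\,\sd\,\bar u
 +3(\psi_5-\nabla v)\,\sd\,\bar u'+\hc\big].
 \label{eq:L12}
\end{align}

The Goldstini are Lagrange multipliers that impose $u=u'=0$. Gauge-invariant sources do not couple to $v$ or $v'$. Their couplings to $u(0)$ and $u'(\ell)$ are absorbed by shifts of $\rho_5$ and $\psi_5$, which have the required parities. All correlators containing $u$ or $u'$ therefore vanish.

For the transverse part, consider a pair of Weyl fields with kinetic normalization $N$ and mass term $-NM\rho\psi+\hc$ With the universal spinor factors removed, its propagators are
\begin{equation}
 G_{\psi\bar\psi}=G_{\rho\bar\rho}=\frac1{N(q+M^2)},\qquad
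 G_{\psi\rho}=\frac M{N(q+M^2)} .
 \label{eq:pair}
\end{equation}
Each level in Eq.~\eqref{eq:modes} is such a pair, with $N=1$ and $M=m_k$. The endpoint fields $\psi(0)$ and $-\rho(\ell)$ contain it with weights $\sqrt{2/\ell}$ and $(-1)^k\sqrt{2/\ell}$. The partial-fraction expansions of $\tanh$ and $\sech$ give
\begin{equation}
 G_{\psi\bar\psi}=G_{\rho\bar\rho}=\frac2\ell\sum_{k\ge0}\frac1{q+m_k^2}=f(q),\qquad
 G_{\psi\rho}=\frac2\ell\sum_{k\ge0}\frac{(-1)^km_k}{q+m_k^2}=h(q).
 \label{eq:sums}
\end{equation}
These agree with Ref.~\cite{B}, whose unit-weight Green matrix has an extra factor $\ell$.

\subsection{Bosonic and auxiliary endpoint Green functions}
\label{sec:GB}

The bosons are best treated in superspace. For $q\neq0$, the parts of $H_a$ with superspin below $3/2$ are pure gauge~\cite{BK}. The invariants of $(H_a,\Sigma)$ are the superspin-$3/2$ part $H^T_a$ and the chiral superfield
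\begin{equation}
 \cZ=\Sigma+2i\,\frac{\bar D^2D^2}{16\,\Box}\,\partial\cdot H .
\end{equation}
In these variables, the terms of Eq.~\eqref{eq:master} that contain neither $X_a$ nor $\Phi$ are
\begin{equation}
 \int d^4\theta\,\Big[H^{Ta}q\,H^T_a-\tfrac13\bar\cZ\cZ-\tfrac12(\bar T\cZ+T\bar\cZ)\Big],
 \label{eq:superspin}
\end{equation}
as in Eq.~(3.15) of Ref.~\cite{GRSST}. The radion occurs nowhere else in the action. It imposes $\cZ=0$, and a source for $\cZ$ is absorbed by a shift of $T$.

The gauge variation $\delta_\Psi H_a$ has no superspin-$3/2$ part, so $X^T_a=\nabla H^T_a$. Hence $H^T_a$ decouples from all other fields, with Lagrangian
\begin{equation}
 \int d^4\theta\,H^{Ta}(q-\nabla^2)H^T_a .
 \label{eq:HT}
\end{equation}
Its bosonic components obey Neumann conditions at both ends. The Green function of $q-\partial_y^2$ is
$\cosh(py_<)\cosh[p(\ell-y_>)]/(p\sinh p\ell)$, where $p=\sqrt q$. In the endpoint basis $(0,\ell)$, it gives
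\begin{equation}
 G_B=\frac1{qf}\begin{pmatrix}1&h\\h&1\end{pmatrix}
 =\frac1{qf}\begin{pmatrix}1&h\\h&h^2\end{pmatrix}
 +\begin{pmatrix}0&0\\0&f\end{pmatrix}.
 \label{eq:GB}
\end{equation}
The second form uses $qf^2+h^2=1$.

\subsection{The effective action at half twist}
\label{sec:eff}

The proof of gauge invariance in Section~\ref{sec:gauge} applies to $\nabla=iM(q)\cR$ for any real function $M$. It is also unchanged if a common real function $N(q)$ is inserted in every bilinear. We thus have a family of gauge-invariant four-dimensional Lagrangians,
\begin{equation}
 N\cL_0+NM\,\cO_1+NM^2\,\cO_2 .
 \label{eq:family}
\end{equation}
We identify $(H_a,\Sigma)$ with the multiplet at $y=0$, and $i\rho_a$ with $-\rho_a(\ell)$.

Equations~\eqref{eq:L32}, \eqref{eq:L12}, \eqref{eq:superspin} and~\eqref{eq:HT} hold for this family, with an overall factor $N$. The constraints $u=u'=\cZ=0$ follow as before. Since $D^2H^T_a=0$, the bosonic components of $H^T_a$ are neutral and their kernel is $Nq$. Table~\ref{tab:match} compares the two theories.

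\begin{table}[ht]
\centering\small
\caption{Gauge-invariant two-point functions at half twist.}
\label{tab:match}
\vspace{0.5em}
\begin{tabular}{@{}lll@{}}
\toprule
Correlator & Orbifold & Lagrangian~\eqref{eq:family}\\
\midrule
$\psi^T\bar\psi^T$ and $\rho^T\bar\rho^T$ & $f$ & $1/[N(q+M^2)]$\\
$\psi^T\rho^T$ & $h$ & $M/[N(q+M^2)]$\\
Bosonic components of $H^T$ at $y=0$ & $1/(qf)$ & $1/(Nq)$\\
Any correlator containing $u$, $u'$ or $\cZ$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

There are three conditions on two functions. The first two have the unique solution
\begin{equation}
 M(q)=\frac hf=\frac{\sqrt q}{\sinh(\ell\sqrt q)},\qquad
 N(q)=\frac f{qf^2+h^2}=f(q),
 \label{eq:NM}
\end{equation}
and this solution also satisfies the bosonic condition. This proves that Eq.~\eqref{eq:intro-eff} reproduces all the correlators in Table~\ref{tab:match}. The neutral components of $\Psi_\alpha$ and $\Phi$, which contain the two vectors, decouple from the other fields. They are odd on the orbifold and can be deleted without changing the result.

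The bosonic sources at $y=\ell$ are included by means of the second form of Eq.~\eqref{eq:GB}. Take another copy of Eq.~\eqref{eq:master}, with fields $H'_a,\Sigma',\ldots$ and normalization $f$, and replace $\nabla H'_a,\nabla\Sigma'$ by $MH'_a,M\Sigma'$. This is an ordinary supersymmetric KK level with mass function $M$. It is gauge invariant with $\nabla L\to ML$ and $\nabla\Omega\to-M\Omega$. As above, $\cZ'=0$, and $H'^T_a$ has propagator $1/[f(q+M^2)]=f$. Coupling the bosonic sources at $y=\ell$ to
\begin{equation}
 h(q)\,(H_a,\Sigma)+(H'_a,\Sigma')
\end{equation}
then reproduces the whole matrix $G_B$.

The coefficients in Eq.~\eqref{eq:intro-eff} have the expansions
\begin{equation}
 f=\ell\Big(1-\frac{\ell^2q}3+\cdots\Big),\quad
 h=1-\frac{\ell^2q}2+\cdots,\quad
 \frac{h^2}f=\frac{2\sqrt q}{\sinh(2\ell\sqrt q)}
 =\frac1\ell\Big(1-\frac{2\ell^2q}3+\cdots\Big).
\end{equation}
Each is meromorphic in $q$, with its nearest pole at $q=-1/(4R^2)$. The effective action is therefore a series of local superspace operators, convergent below the lightest gravitino mass.

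It also contains both KK towers. The fermionic poles are the zeros of $q+M^2=q\coth^2(\ell\sqrt q)$, which give the masses $(k+\frac12)/R$. The bosonic poles are the zeros of $qf$, which give the masses $k/R$, including the massless graviton. The value $M(0)=1/\ell$ is the endpoint coefficient found in Ref.~\cite{B}, and differs from the pole mass $1/(2R)$.

\section{The Curvature Operator and Its Massless Pole}
\label{sec:curv}

The fermionic part of the operator of Ref.~\cite{B} is proportional to
$C_{\alpha\beta\gamma}(\psi)\,q^{-1}C^{\alpha\beta\gamma}(\rho)$,
where $C_{\alpha\beta\gamma}$ is the totally symmetric gravitino curvature. This curvature vanishes on the last two terms of the decomposition~\eqref{eq:decomp}. On transverse fields, Ref.~\cite{B} shows that the contraction of two curvatures is a constant multiple of $q\,\rho^{Ta}\psi^T_a$. When normalized to a Dirac mass $m$, and up to the phase of $\rho_a$, the operator is thus
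\begin{equation}
 \cL_C=-im\,\rho^{Ta}\psi^T_a+\hc
\end{equation}
for arbitrary off-shell fields. Its singularity at $q=0$ is that of the transverse projector.

\subsection{Cancellation of the pole by the Goldstini}

Set $\nabla=im\cR$ in Eq.~\eqref{eq:L12}, and define
\begin{equation}
 \tilde\psi_5=\psi_5-im\,v,\qquad
 \tilde\rho_5=\rho_5+im\,v'-\frac{4im}q\,\sd\,\bar u' .
 \label{eq:shift}
\end{equation}
Up to a total derivative, $(\sd\,\bar u')(\sd\,\bar u)=\bar u'q\,\bar u$. The last term of the shift therefore absorbs $12im\,\bar u'\bar u$. We obtain the off-shell identity
\begin{equation}
 \cL_F=\cL_{\rm RS}[\psi]+\cL_{\rm RS}[\rho]+\cL_C
 +2\big[\tilde\rho_5\sigma^{ab}\partial_a\psi_b
 -\tilde\psi_5\sigma^{ab}\partial_a\rho_b+\hc\big].
 \label{eq:bridge}
\end{equation}
The left-hand side is the local Lagrangian~\eqref{eq:LF}. The $1/q$ singularity of $\cL_C$ thus cancels exactly against the Goldstino terms. It arises only from the change of variables~\eqref{eq:shift}.

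The same identity holds for $\cL_{\rm eff}$, with $m\to M(q)$ and an overall factor $f$. A further shift of the Goldstini removes the kinetic terms of $u$ and $u'$. Besides the two constraints, there remain a transverse kinetic term with form factor $f$ and a transverse mass term with form factor $h$. These are the fermionic components of the two invariants of Ref.~\cite{B}, whose matching is recovered as the spin-$3/2$ part of Table~\ref{tab:match}.

\subsection{The spectrum without Goldstini}

Suppose instead that $\cL_C$ is added to two ordinary Rarita--Schwinger terms, with no multipliers. The Lagrangian is then
\begin{equation}
 \cL_{3/2}+6i\,u\,\sd\,\bar u+6i\,u'\sd\,\bar u' .
 \label{eq:ghost}
\end{equation}
The kinetic terms of $u$ and $u'$ have the opposite sign to the canonical term $-iu\,\sd\,\bar u$. At $m=0$, their poles combine with the transverse pole to leave only helicity $\pm3/2$. For $m\ne0$ this cancellation is lost.

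To see this, couple $\psi_a$ to a conserved source $j_a$. Its transverse part is
\begin{equation}
 j^T_a=j_a+\tfrac13\sigma_a\bar\sigma^bj_b+\partial_a(\cdots).
\end{equation}
In the exchange between two conserved sources, one projector suffices and the gradient drops out. The transverse amplitude is then a polynomial in momentum divided by $q+m^2$, and is regular at $q=0$. The field $u$ couples to $\bar\sigma^aj_a$, which is not constrained by conservation. Its exchange leaves a gauge-invariant massless pole with the wrong sign of the residue. The same holds for $u'$.

The Lagrangian~\eqref{eq:ghost} therefore contains two massless Weyl ghosts. This confirms that the constraints anticipated in Ref.~\cite{B} are necessary, and Eq.~\eqref{eq:bridge} identifies them. There is a known spin-$2$ analogue: the nonlocal transverse graviton mass term has a scalar ghost, which a multiplier removes in the Fierz--Pauli theory~\cite{JMM}.

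\section{Conclusions}
\label{sec:concl}

A Dirac gravitino mass can be generated by a local $\mathcal N=1$ operator with a $D$-term spurion, Eqs.~\eqref{eq:O1} and~\eqref{eq:O2}. The difference from Dirac gauginos is that gravitini are gauge fields, so the spurion must also enter the transformations of two Goldstini. With these fields included, the action describes a massive Dirac gravitino and leaves all the bosons massless.

On the half-twisted orbifold, the KK tower supplies only the form factors of Eq.~\eqref{eq:intro-eff}. They are fixed by the gravitino correlators, and then give the correct graviton and auxiliary correlators without further input. They are analytic at zero momentum. The inverse d'Alembertian of the curvature operator is a consequence of the choice of Goldstino variables, and is not required by the compactification.

Our analysis is quadratic in the fields around flat space. The interacting completion of the four-dimensional action is known in components, but we have not written it in $\mathcal N=1$ superspace. Doing so would be the natural next step, since it would also constrain the coupling of the second gravitino to matter.

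\appendix

\section{Conventions and Superspace Identities}
\label{app:conv}

The metric is mostly plus, and $q=-\Box$ has eigenvalue $p^ap_a$, equal to $p_E^2$ after continuation. A vertical bar denotes $\theta=\bar\theta=0$. We use $U_{\alpha\da}=\sigma^a_{\alpha\da}U_a$, so that $U^{\da\alpha}U'_{\alpha\da}=-2U^aU'_a$. The covariant derivatives are
\begin{equation}
 D_\alpha=\frac\partial{\partial\theta^\alpha}+i\bar\theta^\da\partial_{\alpha\da},\qquad
 \bar D_\da=-\frac\partial{\partial\bar\theta^\da}-i\theta^\alpha\partial_{\alpha\da},
\end{equation}
and $\int d^4\theta=\int d^2\theta\,(-\frac14\bar D^2)$. They satisfy
\begin{equation}
 \{D_\alpha,\bar D_\da\}=-2i\partial_{\alpha\da},\qquad
 \bar D^2D^\alpha L_\alpha=D^\alpha\bar D^2L_\alpha-4i\,\partial^{\da\alpha}\bar D_\da L_\alpha .
 \label{eq:Dalg}
\end{equation}

The antisymmetrized products of sigma matrices are
\begin{equation}
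 2\sigma^{ab}=\sigma^a\bar\sigma^b+\eta^{ab},\qquad
 \bar\sigma^{abc}=\bar\sigma^a\sigma^b\bar\sigma^c+\eta^{ab}\bar\sigma^c
 +\eta^{bc}\bar\sigma^a-\eta^{ac}\bar\sigma^b .
 \label{eq:sigma3}
\end{equation}
We also use $\chi\sigma^a\bar\xi=-\bar\xi\bar\sigma^a\chi$ and $(\sd)(\sbd)=q$, together with
\begin{equation}
\begin{gathered}
 2\sigma^{ab}\psi^T_b=\psi^{Ta},\qquad 2\sigma^{ab}\sigma_b=-3\sigma^a,\qquad
 \bar\sigma_a\sigma^a=-4,\\
 \bar\sigma^{abc}\partial_b\psi^T_c=-\sbd\,\psi^{Ta},\qquad
 \sigma_a\bar\sigma^{abc}\sigma_c=6\sigma^b .
\end{gathered}
\label{eq:sigma}
\end{equation}

The fermions of a real superfield $U$ are $\chi^U_\alpha=-iD_\alpha U|$ and $\lambda^U_\alpha=-\frac i4\bar D^2D_\alpha U|$. The fermion of a chiral superfield $A$ is $\zeta^A_\alpha=D_\alpha A|/\sqrt2$. The fermionic parts of the basic integrals are~\cite{WB}
\begin{equation}
\begin{aligned}
 \int d^4\theta\,U^2&\to-i\bar\chi^U\sbd\,\chi^U-\big(\chi^U\lambda^U+\hc\big),&
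 \int d^4\theta\,A\bar B&\to-i\zeta^A\sd\,\bar\zeta^B,\\
 \int d^4\theta\,AU&\to\tfrac i{\sqrt2}\,\zeta^A\big(\lambda^U+i\,\sd\,\bar\chi^U\big),&
 \int d^2\theta\,AB&\to-\zeta^A\zeta^B .
\end{aligned}
\label{eq:products}
\end{equation}

\section{Component Reduction of the Fermionic Action}
\label{app:fermions}

We derive Eq.~\eqref{eq:LF} for general $\nabla$.

\subsection{The first gravitino and the radion term}

Define $\psi_a$ by
\begin{equation}
 2\sigma^{ab}\psi_b=\Gamma^a[H,\Sigma]\equiv
 \lambda^{Ha}+i\sigma^a\Big(\partial^b\bar\chi^H_b-\tfrac1{\sqrt2}\bar\zeta^\Sigma\Big).
 \label{eq:Gamma}
\end{equation}
This relation is invertible, because $2\sigma^{ab}$ has eigenvalue $1$ on gamma-traceless vector-spinors and $-3$ on pure traces. Since $\zeta^T=-\sqrt2\rho_5$, Eq.~\eqref{eq:products} gives
\begin{equation}
 -\tfrac12\int d^4\theta\,T(\bar\Sigma-2i\,\partial\cdot H)\ \to\
 \rho_5\,\partial_a\Gamma^a=2\rho_5\sigma^{ab}\partial_a\psi_b .
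 \label{eq:Tterm}
\end{equation}

To find the transformation of $\psi_a$, we use
$\bar D^2D_\alpha\bar D_\db L_\beta=-2i\partial_{\alpha\db}\bar D^2L_\beta$.
It gives $\delta\lambda^H_{\beta\db,\alpha}=\partial_{\beta\db}\epsilon_\alpha$, up to terms antisymmetric in $\alpha,\beta$. Such terms are pure gamma traces, so
\begin{equation}
 \delta\Gamma^a=\partial^a\epsilon+\sigma^a\bar\kappa ,
\end{equation}
with $\bar\kappa$ local and linear in the gauge parameter. The invariance of the $T$ term implies $\partial_a\delta\Gamma^a=0$ for arbitrary $L_\alpha$. This fixes $\bar\kappa=\sbd\,\epsilon$, and hence
\begin{equation}
 \delta\Gamma^a=2\sigma^{ab}\partial_b\epsilon,\qquad\delta\psi_a=\partial_a\epsilon .
 \label{eq:dGamma}
\end{equation}

Thus $\psi_a$ is the usual gravitino, and the fermionic part of $\cL_{\rm OM}$ is its Rarita--Schwinger term~\cite{BK}. The normalization can be read on transverse, gamma-traceless fields. Only the first term of Eq.~\eqref{eq:OM} then contributes. It gives $-i\bar\lambda^{Ha}\sbd\,\lambda^H_a$ with $\lambda^H_a=\psi^T_a$, which agrees with $\cL_{\rm RS}[\psi]$.

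\subsection{The second gravitino and the auxiliary spinors}

We apply the linear map $\Gamma^a$ to Eq.~\eqref{eq:XS-short}. Replacing $L_\alpha$ by $\Psi_\alpha$ in Eq.~\eqref{eq:dGamma} turns $\epsilon$ into $\psi_5$. Therefore
$\Gamma^a[X,\cS]=2\sigma^{ab}(\nabla\psi_b-\partial_b\psi_5)$.
With $\chi^X_a=\rho_a$, this becomes
\begin{equation}
 \lambda^{Xa}=2\sigma^{ab}(\nabla\psi_b-\partial_b\psi_5)-i\sigma^a\bar\xi,\qquad
 \xi\equiv\partial^a\rho_a-\tfrac1{\sqrt2}\zeta^\cS .
\end{equation}
The fields $\psi_5$, $\rho_a$ and $\xi$ are independent. They are obtained from $\bar D^2\Psi_\alpha|$, $D_\beta\bar D_\da\Psi_\alpha|$ and $D^2\bar D^2\Psi_\alpha|$ by a local triangular change of variables with constant invertible diagonal blocks.

Write $\zeta^\Phi=\sqrt2\,\varphi$. By Eq.~\eqref{eq:products}, the terms of Eq.~\eqref{eq:master} containing $X_a$ or $\Phi$ give
\begin{equation}
\begin{split}
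 &-i\bar\rho^a\sbd\,\rho_a+i\varphi\,\sd\,\bar\varphi
 +\big[\varphi\,\partial^a\rho_a-\bar\xi\,(\bar\varphi+i\bar\sigma^a\rho_a)+\hc\big]\\
 &\qquad-2\big[\rho_a\sigma^{ab}(\nabla\psi_b-\partial_b\psi_5)+\hc\big].
\end{split}
\label{eq:offshellF}
\end{equation}
The multiplier $\xi$ sets $\bar\varphi=-i\bar\sigma^a\rho_a$, and the equation of $\varphi$ determines $\xi$ algebraically. The first line then becomes
\begin{equation}
 i\bar\rho_a\big(\bar\sigma^a\sigma^b\bar\sigma^c+\eta^{bc}\bar\sigma^a
 +\eta^{ab}\bar\sigma^c-\eta^{ac}\bar\sigma^b\big)\partial_b\rho_c
 =\cL_{\rm RS}[\rho],
\end{equation}
where we used Eq.~\eqref{eq:sigma3}. Adding the second line of Eq.~\eqref{eq:offshellF}, the term~\eqref{eq:Tterm} with its conjugate, and $\cL_{\rm RS}[\psi]$, we obtain Eq.~\eqref{eq:LF}.

\end{document}
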